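\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\Pm}{\Psi^{\mathrm{mod}}}
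\newcommand{\loc}{\mathrm{loc}}

\title{Energy Estimates and the Regularity of\\ Nahm Pole Solutions Along a Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzeo and Witten showed that gauge-fixed solutions of the KW equations, with a Nahm pole along the boundary
and a model singularity along a knot, are polyhomogeneous. Their proof uses a pseudodifferential calculus for
iterated edge operators of depth two. We give a short proof that needs no parametrix. Both at the boundary and
at the knot, the model operator has the form $\del_r-B/r+T$, where $B$ and $T$ are symmetric and anticommute,
and $|B|\geq 1$. One integration by parts against $Bu$ gives the weighted estimates at both places. After
finitely many corrections, these put the fluctuation and each of its tangential derivatives in the ordinary
Sobolev space $H^1_0$. The expansions then follow from ordinary differential equations.
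\end{abstract}

\section{Introduction}

In \cite{MW1,MW2}, Mazzeo and Witten developed the analysis of a singular boundary problem for the
Kapustin-Witten (KW) equations
\begin{equation}\label{KW}
F_A-\phi\wedge\phi+\star\,\dd_A\phi=0,\qquad \dd_A\star\phi=0 .
\end{equation}
The setting is an oriented Riemannian four-manifold $M$ with boundary $W$. The field $A$ is an $\mathrm{SU}(2)$
or $\mathrm{SO}(3)$ connection and $\phi$ is an adjoint-valued one-form. Along $W$, the form $\phi$ has a Nahm pole,
of size $1/y$ at distance $y$ from the boundary. Along a knot or link $K\subset W$, the pair $\Psi=(A,\phi)$ is
asymptotic to an explicit model solution. Witten has conjectured \cite{W} that a count of such solutions
yields the Jones polynomial of $K$.

The main theorem of \cite{MW2}, in section 9.4 of that paper, describes solutions near $K$. Let $\rho$ be the
distance to $K$ and let $s=y/\rho$. Suppose that $\Psi^K$ is a polyhomogeneous approximate solution, and that
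$\Psi^K+\psi$ is a gauge-fixed solution with $|\psi|\leq C(\rho s)^{-1+\varepsilon}$. Then $\psi$ has a complete joint
expansion in $\rho$ and $s$. The expansion begins at order $\rho^0$, and its coefficients vanish like a positive power of $s$.
This last assertion presupposes some accuracy of $\Psi^K$, which in \cite{MW2} is chosen to solve the equations to
infinite order. The theorem has since been used in \cite{HM1,HM2,Bl}, among other places.

The proof in \cite{MW2} has several layers. One computes indicial roots, inverts the normal operator by a
Weitzenb\"ock formula and an index argument, and builds a parametrix on an iterated blowup of $M\times M$. One then
proves mapping and commutator theorems for a new class of pseudodifferential operators, and improves regularity
through three successive Lie algebras of vector fields. The results of \cite{MW1} and the edge calculus \cite{Ma}
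are used as input.

Our purpose is to prove the theorem without this apparatus. Two observations make that possible. The first is that
the model operators at $W$ and at $K$ have the same algebraic form, and that for this form a single integration by
parts (Lemma \ref{mult}) gives all the weighted estimates we need. They imply that a field belongs to $H^1_0$ if
it is not too singular and its image under the linearized operator is in $L^2$. The second is that this
statement can be iterated. The vector fields that define conormality are generated by smooth vector fields on $M$,
so they take $H^1_0$ to $L^2$. The quadratic terms also take $H^1_0$ to $L^2$, because $H^1\subset L^4$ in dimension four.
The result, Theorem \ref{main}, gives polyhomogeneity for every metric, knot weight and approximate solution. It also says
exactly how accurate $\Psi^K$ must be for the assertion about leading terms. The Fredholm property of the
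linearization is a corollary of the estimates. We do not revisit the index formula or the uniqueness theorem of \cite{MW2}.

The closest earlier work is that of Taubes \cite{T}, who derived cases of the linear Fredholm theory of
\cite{MW1,MW2} from first principles. In particular he proves that the model operator is invertible from a
space of $H^1_0$ type to $L^2$, which is essentially the unweighted case of our estimate at the knot. That does
not suffice here, since $\psi$ is not known at the outset even to be in $L^2$. Hartmann, Lesch and Vertman
\cite{HLV} identified the domains of Dirac operators on stratified spaces by functional analysis, assuming a spectral gap.
Our proof of the gap in section \ref{gap} is an abridgement of \cite[Section 4]{MW2}, from which we take the
division into two types of perturbation, the holomorphic gauge and the comparison with the scalar Laplacian.
The complex and Clifford forms of the equations reflect their eight-dimensional origin \cite{HP,Ch,T}.

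The remaining devices are classical. The multiplier is in the spirit of Friedrichs \cite{F}, the regularized
weights follow Agmon \cite{Ag}, and the tangential differentiation follows Nirenberg \cite{N}. The use of $H^1\subset L^4$ is
familiar from Uhlenbeck's work \cite{U}, and the passage to expansions follows Kondrat'ev \cite{K} and Melrose
\cite{Me}. We assume only the model solution, textbook analysis, and the elementary facts about expansions recalled in
section \ref{spaces}.

\section{The Model Knot Solution}\label{model}

On the Euclidean half-space $\R^4_+$, put
$$
t=x^1,\quad z=x^2+ix^3,\quad y=x^4,\quad \rho=(|z|^2+y^2)^{1/2},\quad s=y/\rho,\quad \theta=\arg z .
$$
The point $\omega=(z,y)/\rho$ lies in the closed hemisphere $S$, whose equator is $s=0$.\footnote{The variable called
$s$ in \cite{MW2} is the arcsine of ours. This affects none of the statements.} We regard $\Psi=(A,\phi)$ as a
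function with values in $\R^8\otimes\mathfrak{su}(2)$. With $D_i=\del_i+[A_i,\cdot\,]$, the KW equations say that
$\V_{ij}=F_{ij}-[\phi_i,\phi_j]+\sum\epsilon_{ijkl}D_k\phi_l$ and $\V^0=\sum D_i\phi_i$ vanish. Define
\begin{equation}\label{Ds}
\D_0=[\phi_4,\cdot\,]-iD_1,\quad \D_1=D_2+iD_3,\quad \D_2=D_4-i[\phi_1,\cdot\,],\quad \D_3=[\phi_2-i\phi_3,\cdot\,],
\end{equation}
and let a bar denote conjugation with respect to the real form $\mathfrak{su}(2)$. Expanding the commutators gives
\begin{equation}\label{cplx}
\begin{aligned}
{}[\D_1,\D_2]+[\bD_0,\bD_3]&=\V_{24}+i\V_{34}, &\qquad [\D_2,\D_3]+[\bD_0,\bD_1]&=\V_{13}+i\V_{12},\\
[\D_3,\D_1]+[\bD_0,\bD_2]&=-\V^0+i\V_{14}, & \textstyle\sum_{j=0}^3[\bD_j,\D_j]&=2i\V_{23}.
\end{aligned}
\end{equation}

Let $H,X,Y$ be the standard basis of $\mathfrak{sl}(2,\mathbb C)$. For an integer weight $n\geq0$, the model solution
$\Pm$ of \cite[Section 3.6]{W} has $\phi_4=0$ and
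\begin{equation}\label{sol}
\begin{gathered}
A=\tfrac i2H\,(\del_2v\,\dd x^3-\del_3v\,\dd x^2),\qquad \phi_1=-\tfrac i2H\,\del_yv,\qquad \phi_2-i\phi_3=z^ne^vX,\\
e^{-v}=\frac{(\rho+y)^{n+1}-(\rho-y)^{n+1}}{2(n+1)} .
\end{gathered}
\end{equation}
For this solution $\D_0=-i\del_t$. Hence, by \eqref{cplx}, the operators $\D_1,\D_2,\D_3$ commute and
\begin{equation}\label{lap}
\sum_{j=1}^3\bD_j\D_j=\sum_{j=1}^3\D_j\bD_j=\sum_{i=2}^4D_i^2+\sum_{j=1}^3[\phi_j,[\phi_j,\cdot\,]]=:-\hD .
\end{equation}
These operators are simplest in a holomorphic frame. Put $\ft_{-1}=Y$, $\ft_0=H$ and $\ft_1=-2X$, and write an
$\mathfrak{sl}(2,\mathbb C)$-valued function as $\chi=\sum_{h=-1}^1e^{hv}\chi^{(h)}\ft_h$. With $d_1=2\del_{\bar z}$,
$d_2=\del_y$ and $\chi^{(-2)}=0$, we have
\begin{equation}\label{hol}
(\D_1\chi)^{(h)}=d_1\chi^{(h)},\qquad (\D_2\chi)^{(h)}=d_2\chi^{(h)},\qquad (\D_3\chi)^{(h)}=z^n\chi^{(h-1)} .
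\end{equation}

The function $e^{-v}$ is $y\rho^n$ times a polynomial in $s^2$ with positive coefficients and constant term $1$.
It follows that $y\phi$ and $\rho A$ are smooth functions of $\omega\in S$. On the equator, $y\phi$ is the triple
$e=(e_1,e_2,e_3)$ given by $e_1=\frac i2H$ and $e_2-ie_3=e^{in\theta}X$, and
\begin{equation}\label{su2}
[e_1,e_2]=e_3,\qquad [e_2,e_3]=e_1,\qquad [e_3,e_1]=e_2,\qquad e\neq0 .
\end{equation}
This triple is parallel for the connection $A^\flat=-\frac{in}2H\,\dd\theta$. The pair $\Psi^\flat=(A^\flat,e/y)$ is
an ordinary Nahm pole, and
\begin{equation}\label{close}
|\Pm-\Psi^\flat|\leq Cs/y\qquad\mbox{for } s\leq 1/2 .
\end{equation}

\section{The Linearized Equations}\label{lin}

As in \cite{MW2}, the equations for a fluctuation $\psi=(a,\varphi)$ about $(A,\phi)$ always include the gauge condition
\begin{equation}\label{gauge}
\sum_i\big(D_ia_i+[\phi_i,\varphi_i]\big)=0 .
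\end{equation}
Let $\LL$ be the resulting linearized operator, first on flat space. The variations of the operators \eqref{Ds} are
$\xi_0=\varphi_4-ia_1$, $\xi_1=a_2+ia_3$, $\xi_2=a_4-i\varphi_1$ and $\xi_3=\varphi_2-i\varphi_3$. By \eqref{cplx}, the four
complex components of $\LL\psi$ are
\begin{equation}\label{Lc}
\D_j\xi_k-\D_k\xi_j+\bD_0\bar\xi_l-\bD_l\bar\xi_0\qquad\mbox{and}\qquad \sum_{j=0}^3\bD_j\xi_j ,
\end{equation}
where $(jkl)$ runs over the cyclic permutations of $(123)$. The real part of the last expression is \eqref{gauge}.

Replace the $\D_j$ in \eqref{Lc} by complex numbers $c_j$, and regard the $\xi_j$ as numbers too. In three-vector
notation we get $c\times\xi+\overline{c_0\xi-\xi_0c}$ and $\sum_0^3\bar c_j\xi_j$. The two summands of the first
expression are orthogonal, so by Lagrange's identity the total squared length is $\sum_0^3|c_j|^2\sum_0^3|\xi_j|^2$. Thus
\begin{equation}\label{cliff}
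\LL=\sum_{i=1}^4\big(\Gamma_iD_i+\Gamma_{4+i}[\phi_i,\cdot\,]\big),\qquad
\Gamma_\mu^T\Gamma_\nu+\Gamma_\nu^T\Gamma_\mu=2\delta_{\mu\nu},
\end{equation}
for constant real $8\times8$ matrices $\Gamma_\mu$. Multiplying the equations by $\Gamma_1^T$, we arrange that $\Gamma_1=1$.
The other $\Gamma_\mu$ are then skew, anticommute, and have square $-1$. We write $\LL_0$ and $\LL_\flat$ for the
operators associated to $\Pm$ and $\Psi^\flat$.

On a general $M$ we use Fermi coordinates near a point of $K$, on a set
$U=\{|t|<t_0,\ \rho<\rho_0,\ y\geq0\}$ with $\rho_0\leq1$. Here $y$ is the distance to $W$, $K=\{\rho=0\}$, and the metric
is Euclidean along $K$. We trivialize the adjoint bundle, and take components in a smooth orthonormal frame $E_i$ with $E_4=\del_y$
and $E_i=\del_i$ along $K$. Then \eqref{cliff} holds with $E_i$ in place of $\del_i$, up to a smooth term of order zero.
If $|\Psi-\Pm|\leq C\rho^\delta/y$ with $0<\delta\leq1$, the operator $P=\LL$ therefore satisfies
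\begin{equation}\label{pert}
|Pu-\LL_0u|\leq C\rho^\delta\big(|\del u|+|u|/y\big)
\end{equation}
pointwise, where $\del u$ is the Euclidean gradient.

Norms on $\R^4_+$ and $U$ are Euclidean $L^2$ norms. The subscript ``loc'' refers to compact subsets of $U$, and these may meet
the boundary and the knot.

\section{Indicial Roots}

\subsection{A Weighted Inequality}

Our estimates at both $W$ and $K$ come from the following lemma.

\begin{lemma}\label{mult}
Let $B$ and $T$ be formally symmetric differential operators on a manifold $Z$ without boundary. Suppose that $BT+TB=0$, and that
$\|B\eta\|\geq\|\eta\|$ for $\eta\in C_c^\infty(Z)$. Let $w(r)>0$ satisfy $-1\leq rw'/w\leq\kappa$, where
$0\leq\kappa<\frac12$. Then for $u\in C_c^\infty((0,\infty)\times Z)$, with the product measure,
$$
(\tfrac12-\kappa)\,\|wBu\|\leq\|wr\,(\del_r-B/r+T)u\| .
$$
\end{lemma}
\begin{proof}
In the real inner product of $L^2(Z)$ we have $\langle Tu,Bu\rangle=0$ and
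$2\langle\del_ru,Bu\rangle=\del_r\langle u,Bu\rangle$. Hence
$$
-\int rw^2\big\langle(\del_r-B/r+T)u,Bu\big\rangle\,\dd r
=\int w^2\Big(\langle Bu,Bu\rangle+\big(\tfrac12+\tfrac{rw'}w\big)\langle u,Bu\rangle\Big)\dd r
\geq(\tfrac12-\kappa)\|wBu\|^2 .
$$
Now apply the Cauchy-Schwarz inequality to the left side.
\end{proof}

Such an estimate survives small perturbations and extends to fields that reach the boundary. Given an open set
$\Omega\subset\{y>0\}$, call $u$ \emph{admissible} if it is locally $H^1$ in the open half-space and its support there is a
bounded subset of $\Omega$.

\begin{lemma}\label{absorb}
Let $L=\sum\Gamma_i\del_i+c$ on $\Omega$, and let $w>0$ be smooth. Suppose that $y|c|\leq C_0$, $y|\del w|\leq C_0w$, and
$\|wu\|\leq C_0\|wyLu\|$ for $u\in C^\infty_c(\Omega)$. There are $c_1,C_1>0$, depending only on $C_0$, with the following
property. If $P$ is a first order operator with $|Pu-Lu|\leq c_1(|\del u|+|u|/y)$ on $\Omega$, then
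$$
\|wu\|+\|wy\,\del u\|\leq C_1\|wyPu\|
$$
for every admissible $u$ with $wu\in L^2$.
\end{lemma}
\begin{proof}
Suppose first that $u$ has compact support in $\Omega$. By \eqref{cliff},
$\|\del(wyu)\|=\|\sum\Gamma_i\del_i(wyu)\|$, so $\|wy\,\del u\|\leq\|wyLu\|+C\|wu\|$. This gives the inequality
for $L$, and for small $c_1$ the difference $P-L$ is absorbed on the left. In general, multiply $u$ by a
function of $y/\tau$ which vanishes for $y\leq\tau$ and equals $1$ for $y\geq2\tau$. The commutator with $P$
contributes at most a constant times the norm of $wu$ on $\{y\leq2\tau\}$, which tends to zero with $\tau$.
\end{proof}

\subsection{The Nahm Pole}

The matrices $\gamma_\mu=\Gamma_4^T\Gamma_\mu$, $\mu\neq4$, are skew, anticommute, and have square $-1$. In terms of them,
\begin{equation}\label{nahm}
\Gamma_4^T\LL_\flat=\del_y-\frac Ny+T,\qquad N=-\sum_{j=1}^3\gamma_{4+j}[e_j,\cdot\,],\qquad
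T=\sum_{j=1}^3\gamma_jD_j^\flat .
\end{equation}
Both $N$ and $T$ are symmetric on $Z=\R^3\setminus\{z=0\}$, and they anticommute because $e$ is parallel. The matrix
$\varpi=\gamma_5\gamma_6\gamma_7$ commutes with $N$ and has square $1$. Any triple obeying \eqref{su2} has
$-\sum[e_j,[e_j,\cdot\,]]=2$, and so $N^2=2+\varpi N$. Therefore
\begin{equation}\label{Npoly}
(N^2-1)(N^2-4)=0 .
\end{equation}
This recovers the indicial roots $\pm1,\pm2$ of \cite{MW1}, and shows that Lemma \ref{mult} applies with $B=N$.

\begin{lemma}\label{pole}
Fix $0\leq\kappa<\frac12$. There are $s_0\in(0,\frac12)$ and $c_2>0$ such that, if $\Omega\subset\{s<s_0\}$ and
$|Pu-\LL_0u|\leq c_2(|\del u|+|u|/y)$ on $\Omega$, then for admissible $u$:

(a) if $y^\kappa u\in L^2$, then $\|u\|\leq C\|yPu\|$;

(b) if $u\in L^2$, then $\|u/y\|+\|\del u\|\leq C\|Pu\|$.
\end{lemma}
\begin{proof}
By \eqref{close}, $P$ is a small perturbation of $\LL_\flat$. Apply Lemmas \ref{mult} and \ref{absorb}, with
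$w=(y/(y+\tau))^\kappa$ for (a) and $w=1/(y+\tau)$ for (b). The constants do not depend on $\tau$, and we let
$\tau\to0$ by monotone convergence.
\end{proof}

From now on, $\beta(s)$ denotes a cutoff function with values in $[0,1]$, equal to $1$ near $s=0$ and supported in $s<s_0$.

\subsection{The Operator On The Hemisphere}

Let $J=\sum_{i=2}^4\omega_i\Gamma_i$, so that $J^T=-J$ and $J^2=-1$. The model connection has no radial component, so
\begin{equation}\label{cone}
\begin{gathered}
-\rho J\LL_0=\rho\del_\rho-\Lambda-\rho J\del_t,\\
\Lambda=\sum_{2\leq i<j\leq4}\Gamma_i\Gamma_j\,(x^iD_j-x^jD_i)+\sum_{j=1}^3J\Gamma_{4+j}[\rho\phi_j,\cdot\,].
\end{gathered}
\end{equation}
The operator $\Lambda$ acts on $S$. It is the sum of a smooth first order elliptic operator and $1/s$ times a smooth
matrix. It is symmetric, since each term is a product of two commuting skew operators. Put $B=\Lambda+1$. Then
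$\LL_0-\del_t=J(\del_\rho+1/\rho)-JB/\rho$. The left side and the first term on the right are symmetric on $\R^3_+$.
Hence $JB$ is symmetric, which means that
\begin{equation}\label{anti}
JB+BJ=0 .
\end{equation}

Choose finitely many generators for the vector fields on $S$ tangent to the equator, and write $V^I$ for a
product of $|I|$ of them. Set $\|\eta\|_k=\sum_{|I|\leq k}\|V^I\eta\|_{L^2(S)}$.

\begin{lemma}\label{sphere}
The maximal domain of $\Lambda$ in $L^2(S)$ is $H^1_0(S)$. On it, $\Lambda$ is self-adjoint with discrete spectrum.
For all $\eta\in L^2(S)$ and $k\geq0$,
\begin{equation}\label{Sest}
\|\eta/s\|_k+\|\eta\|_{k+1}\leq C_k\big(\|\Lambda\eta\|_k+\|\eta\|_0\big).
\end{equation}
Every eigenfunction satisfies $|V^I\eta|\leq C_Is^{1/2}$ for all $I$.
\end{lemma}
\begin{proof}
Let $\eta,\Lambda\eta\in L^2$. Away from the equator, interior ellipticity bounds $\eta$ in $H^1$. Near the equator, apply Lemma
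\ref{pole}(b) with $P=\LL_0$ to $\zeta(t,\rho)\beta(s)\eta(\omega)$, where $\zeta$ is a bump function supported in $\rho>0$.
We obtain
$$
\|\eta/s\|_0+\|\eta\|_{H^1}\leq C\big(\|\Lambda\eta\|_0+\|\eta\|_0\big),
$$
so $\eta\in H^1_0$. Conversely, $\Lambda:H^1_0\to L^2$ is bounded by Hardy's inequality. Thus the minimal and maximal domains
agree, and the resolvent is compact by Rellich's theorem.

Iterated commutators of $\Lambda$ with tangent vector fields also map $H^1_0$ to $L^2$. Suppose that
$\|\Lambda\eta\|_k<\infty$ and that $V^I\eta\in H_0^1$ for $|I|<k$. For $|I|=k$, both $V^I\eta$ and
$\Lambda V^I\eta=V^I\Lambda\eta+[\Lambda,V^I]\eta$ are then in $L^2$, so $V^I\eta\in H^1_0$ with the corresponding bound.
This proves \eqref{Sest} by induction. For an eigenfunction, all the norms in \eqref{Sest} are finite. The last assertion
is then the Sobolev inequality for $s^{-1/2}\eta$ in the coordinates $(\log s,\theta)$.
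\end{proof}

\subsection{The Spectral Gap}\label{gap}

The eigenvalues of $\Lambda$ are the indicial roots at the knot. We shall show that none lies in $(-2,0)$, using
the following vanishing principle twice.

\begin{lemma}\label{van}
Let $\chi(z,y)$ solve $\hD\chi=0$ on $\{y>0,\ z\neq0\}$ and be homogeneous of degree $m\in(-2,1)$, with
$|\chi|\leq C\rho^ms^{1/2}$. Then $\chi=0$.
\end{lemma}
\begin{proof}
By \eqref{lap} and Kato's inequality, $|\chi|$ is subharmonic. This remains true across $z=0$, since a line in
$\R^3$ is removable for locally bounded subharmonic functions. Hence $(\Delta_S+m(m+1))|\chi|\geq0$ weakly on
the open hemisphere, where $\Delta_Ss=-2s$. Test this inequality against $s\,(1-\beta(s/\tau))$. The terms with
derivatives of $\beta$ contribute $\OO(\tau^{1/2})$, so in the limit $(m(m+1)-2)\int_Ss|\chi|\geq0$. But $m(m+1)<2$.
\end{proof}

Now suppose that $\Lambda\eta=\lambda\eta$ with $-2<\lambda<0$, and let $\xi_j$ be the complex components of
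$\rho^\lambda\eta$. They are smooth for $y>0$ and are $\OO(\rho^\lambda s^{1/2})$. By \eqref{Lc},
\begin{equation}\label{mode}
\D_j\xi_k-\D_k\xi_j=\bD_l\bar\xi_0,\qquad\sum_{j=1}^3\bD_j\xi_j=0 .
\end{equation}
Applying $\D_l$ to the first equation and summing gives $\hD\bar\xi_0=0$. So $\xi_0=0$ by Lemma \ref{van}. In the frame
\eqref{hol}, the first equation now reads
\begin{equation}\label{closed}
d_1\xi_2^{(h)}=d_2\xi_1^{(h)},\qquad d_j\xi_3^{(h)}=z^n\xi_j^{(h-1)}\quad(j=1,2),
\end{equation}
and $\xi_j^{(h)}$ is homogeneous of degree $\lambda+h(n+1)$.

The component $\xi_3^{(-1)}$ is independent of $y$, entire in $z$, and of negative degree, so it vanishes.
Next let $h=0$ or $1$, and $0\leq k<n$. By \eqref{closed}, $\del_z^k\xi_3^{(h)}(0,y)$ is independent of $y$. Its degree
$\lambda+h(n+1)-k$ is negative if $h=0$ and positive if $h=1$, so it vanishes as well. The derivatives of order less
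than $n$ that involve $\del_{\bar z}$ vanish at $z=0$ by \eqref{closed}. Taylor's theorem and homogeneity now give
$|\xi_3|\leq C\rho^{\lambda-n}|z|^n$.

For $z\neq0$, define $\chi$ by
$$
\chi^{(-1)}=z^{-n}\xi_3^{(0)},\qquad\chi^{(0)}=z^{-n}\xi_3^{(1)},\qquad\chi^{(1)}=\int_0^y\xi_2^{(1)}(z,y')\,\dd y' .
$$
Then $\D_j\chi=\xi_j$ for $j=1,2,3$, by \eqref{hol} and \eqref{closed}. (To compute $d_1\chi^{(1)}$, differentiate under the integral,
as Lemma \ref{sphere} permits, and use that $\xi_1^{(1)}$ vanishes at $y=0$.) The second equation in \eqref{mode} becomes
$\hD\chi=0$. Moreover, $\chi$ is homogeneous of degree $\lambda+1\in(-1,1)$.

To bound $\chi$, recall that $e^{-v}$ is comparable to $y\rho^n$. The first two components contribute at most
$C|z|^{-n}e^{-v}|\xi_3|\leq Cs\rho^{\lambda+1}$ to $|\chi|$. For the third, we have $|\xi_2^{(1)}|\leq Cy\rho^{n+\lambda}$. Since
$q=n+\lambda+2$ is positive, integration gives
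$$
e^v|\chi^{(1)}|\leq C\,\frac{\rho^q-|z|^q}{y\rho^n}\leq Cs\rho^{\lambda+1}.
$$
Lemma \ref{van} gives $\chi=0$, and hence $\eta=0$. We have proved:

\begin{prop}\label{gapprop}
The operator $\Lambda$ has no spectrum in $(-2,0)$. Equivalently, $\|B\eta\|_0\geq\|\eta\|_0$ for all $\eta\in H^1_0(S)$.
\end{prop}

\section{Analysis of the linear problem}

Let $\HH$ be the space of fields on $U$ for which $u/y$ and $\del u$ lie in $L^2_\loc$. This is the local
version of $H^1_0$. By the Sobolev inequality, $\HH\subset L^4_\loc$.

\begin{prop}\label{key}
Let $P$ be a first order operator satisfying \eqref{pert}, and let $0\leq\kappa<\frac12$. The following holds if $\rho_0$ is small
enough, depending only on $n$, $\kappa$ and the constants in \eqref{pert}. If $u$ is locally $H^1$ in the interior of $U$, and
$s^\kappa u$ and $Pu$ lie in $L^2_\loc$, then $u\in\HH$.
\end{prop}
\begin{proof}
Let $\zeta\in C_c^\infty(U)$ be arbitrary, and note that $|\del(\zeta\beta)|\leq C/\rho$. Thus
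$|yP(\zeta\beta u)|\leq C(|Pu|+s|u|)$, and Lemma \ref{pole}(a) shows that $u\in L^2_\loc$. Next,
$|P(\rho\zeta\beta u)|\leq C(|Pu|+|u|)$, and Lemma \ref{pole}(b) shows that $u/s=\rho u/y\in L^2_\loc$.

It remains to gain a power of $\rho$. For a test field $u'$, equation \eqref{cone} says that
$$
-\rho J\LL_0u'=(\del_\rho-B/\rho+T)(\rho u'),\qquad T=-J\del_t .
$$
By \eqref{anti} and Proposition \ref{gapprop}, Lemma \ref{mult} applies to $\rho u'$, with $Z$ the product of $\R$ and the open
hemisphere, and with weight $1/(\rho+\tau)$. The factor $\rho$ converts the product measure into the Euclidean one.
Also $\|\eta/s\|_0\leq C\|B\eta\|_0$, by \eqref{Sest} and Proposition \ref{gapprop}. Therefore
$$
\|wu'\|\leq C\|wy\LL_0u'\|,\qquad w=\frac1{s(\rho+\tau)},
$$
uniformly in $\tau>0$. We already know that $w\zeta u\in L^2$, so Lemma \ref{absorb} applies to $\zeta u$. Letting $\tau\to0$
gives $\|\zeta u/y\|+\|\del(\zeta u)\|\leq C\|P(\zeta u)\|<\infty$.
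\end{proof}

The ellipticity of the boundary condition follows at once, although we do not need it below.

\begin{cor}
Let $M$ be compact. Let $\Psi$ be smooth in the interior, with a Nahm pole along $W\setminus K$ and with
$|\Psi-\Pm|\leq C\rho^\delta/y$ near $K$. Then $\LL$, on its maximal domain in $L^2$, is Fredholm.
\end{cor}
\begin{proof}
Condition \eqref{pert} holds near every point of $W$. Away from $K$, take $n=0$, a trivialization in which the residue is
constant, and any arc in $W$ in place of $K$. The formal adjoint of $\LL$ satisfies \eqref{pert} after the substitution $t\mapsto-t$,
because $\LL_0-\del_t$ is symmetric. By Proposition \ref{key}, interior regularity and the closed graph theorem, the graph norm
of either operator controls local $H^1$ norms up to the boundary. So both maximal domains embed compactly in $L^2$. It follows
that $\LL$ has closed range and finite-dimensional kernel and cokernel.
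\end{proof}

\section{Regularity of solutions}

\subsection{Expansions on $M_K$}\label{spaces}

The blowup $M_K$ of $M$ along $K$ has coordinates $(t,\rho,\omega)$ and boundary faces $\rho=0$ and $s=0$. The vector
fields tangent to both faces are called $b$-vector fields. They are spanned over $C^\infty(M_K)$ by $\del_t$, $\rho\del_\rho$ and the tangent
fields on $S$. They are also spanned by
\begin{equation}\label{fields}
\del_t,\qquad y\del_y,\qquad x^i\del_2,\qquad x^i\del_3\qquad(i=2,3,4),
\end{equation}
which are smooth on $M$ itself. In this section $V^I$ denotes a product of the fields \eqref{fields}.

Let $\A^{\mu,\nu}$ be the space of $u$ such that every $\rho^{-\mu}s^{-\nu}V^Iu$ is in $L^\infty_\loc$. Define also
$$
\Y^\mu=\{u:\ \rho^{-\mu}V^Iu\in L^2_\loc(\rho^{-1}\dd\rho\,\dd t\,\dd\omega)\ \mbox{for all }I\},\qquad\X^\mu=s\Y^\mu .
$$
Thus $u\in\Y^{-3/2}$ means that every $V^Iu$ is in the Euclidean $L^2_\loc$, and $u\in\X^{-1/2}$ if every $V^Iu$ is in $\HH$. We have
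\begin{equation}\label{incl}
\X^\mu\subset\A^{\mu,1/2},\qquad\A^{m,0}\cdot\Y^\mu\subset\Y^{\mu+m},\qquad\A^{\mu',-1/4}\subset\Y^\mu\quad(\mu'>\mu).
\end{equation}
The first inclusion is the Sobolev inequality in the coordinates $(t,\log\rho,\log s,\theta)$, and the others are immediate.

Let $\Z^m$ stand for $\A^{m,\nu}$, $\X^m$ or $\Y^m$ with $r=\rho$, or else for $\A^{\mu,m}$ with $r=s$, on the region
$s<\frac12$. A field $u\in\Z^{m_0}$ has an \emph{expansion modulo} $\Z^m$ if, up to an element of $\Z^m$, it is a finite sum of terms
$r^\lambda(\log r)^pc\in\Z^{m_0}$, with $\lambda$ real and $c$ independent of $r$. In that case
\begin{equation}\label{euler}
q(r\del_r)u\in\Z^m
\end{equation}
for a polynomial $q$ whose roots are the exponents. Conversely, if \eqref{euler} holds for a polynomial with real roots
and $q(m)\neq0$, then $u$ has an expansion modulo $\Z^m$ with exponents among those roots. Indeed, for $\lambda\neq m$ the operator
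$r\del_r-\lambda$ is inverted on $\Z^m$ near $r=0$ by a convolution in $\log r$, and the solutions of $q(r\del_r)u=0$ are finite sums of the stated form.

A field is \emph{polyhomogeneous} if it lies in some $\A^{\mu,\nu}$ and has expansions modulo $\A^{m,\nu}$ and modulo
$\A^{\mu,m}$ for every $m$. We use the standard consequences of this definition \cite[Appendix A]{Ma}, \cite{Me}. The
coefficients at each face are polyhomogeneous at the other, and there is a product-type expansion at the
corner.\footnote{Apply the two polynomials from \eqref{euler} in succession. The result lies in
$\A^{m,\nu}\cap\A^{\mu,m}\subset\A^{(m+\mu)/2,(m+\nu)/2}$, and one integrates in both variables.} Products and
derivatives of polyhomogeneous fields are polyhomogeneous. Finally, a polyhomogeneous field that is $\OO(\rho^\mu s^\nu)$ lies in
$\A^{\mu,\nu}$, and its expansions hold with those values of $\mu$ and $\nu$.

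\begin{lemma}\label{ode}
Let $m\notin\mathrm{spec}\,\Lambda$ and $g\in\Y^m$. The equation $(\rho\del_\rho-\Lambda)u=g$, imposed for
$\rho\leq\rho_1=\rho_0/2$, has a solution in $\X^m$. Modulo $\X^m$, any solution in $\X^\mu$ with $\mu<m$ is a
finite sum of terms $\rho^\lambda\eta_\lambda$. Here $\mu<\lambda<m$, and $\eta_\lambda$ is a smooth function of $t$ with values in $\ker(\Lambda-\lambda)$.
\end{lemma}
\begin{proof}
To show that a solution lies in $\X^m$, it suffices to check that all $\rho^{-m}\del_t^i(\rho\del_\rho)^ju$ are in
$L^2_\loc(\rho^{-1}\dd\rho\,\dd t\,\dd\omega)$. The angular derivatives and the factor $s$ then follow by induction on $k$, on applying \eqref{Sest}
to $\Lambda u=\rho\del_\rho u-g$ and to its derivatives in $t$ and $\log\rho$.

For existence, cut off $g$ between $\rho_1$ and $\rho_0$ and take the Fourier transform of $\rho^{-m}g$ in $\log\rho$, with $t$
as a parameter. The resolvent $(m+i\sigma-\Lambda)^{-1}$ is bounded on $L^2(S)$ uniformly in $\sigma\in\R$, so
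Plancherel's theorem gives the required bounds.

Any other solution differs from this one by $\sum\rho^\lambda\eta_\lambda(t)$, summed over the spectrum. If it lies in
$\X^\mu$, the terms with $\lambda\leq\mu$ are absent. Let $\lambda'$ be the first eigenvalue above $m$. The sum of the terms with
$\lambda>m$ has $L^2(S)$ norm at most $(\rho/\rho_1)^{\lambda'}$ times its norm at $\rho_1$. The same holds for its
derivatives in $t$ and $\log\rho$, so this sum lies in $\X^m$.
\end{proof}

\subsection{The boundary condition and the regularity theorem}

Following \cite[Sections 4.3 and 9.4]{MW2}, an \emph{approximate solution} is a polyhomogeneous pair $\Psi^K=(A^K,\phi^K)$ that
agrees to leading order with the model at each face. Explicitly, $y\Psi^K$ is continuous on $M_K$ and equals $y\Pm$ at $\rho=0$.
At $s=0$ its only nonzero components are $y\phi^K_j=e_j(t,\rho,\theta)$, $j=1,2,3$, and these obey \eqref{su2}.
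Let $f$ be the left side of the KW equations evaluated at $\Psi^K$, with its components arranged as in section \ref{lin}.

\begin{theorem}\label{main}
Let $\Psi^K$ be an approximate solution. Let $\Psi^K+\psi$ be a solution of \eqref{KW} near $K$, smooth in the interior and in the gauge
\eqref{gauge} relative to $\Psi^K$. Suppose that $|\psi|\leq C(\rho s)^{-1+\varepsilon}$ for some $\varepsilon>0$.
Then $\psi$ is polyhomogeneous on $M_K$ near $K$.

Let $0<\alpha\leq\frac12$. If $f=\OO((\rho s)^{-1+\alpha})$, and in particular if $f$ vanishes to infinite order, then as $\rho\to0$
\begin{equation}\label{form}
\psi\sim\psi_0+\sum_{\lambda>0,\;p\geq0}\rho^\lambda(\log\rho)^p\,\psi_{\lambda p},
\qquad\mbox{with all coefficients polyhomogeneous and }\OO(s^\alpha).
\end{equation}
More generally, \eqref{form} holds if and only if $yf$ has an expansion of the same form and
$f_0=\rho f|_{\rho=0}$ satisfies $\int_S\langle Jf_0,\eta\rangle=0$ for all $t$ and all $\eta\in\ker\Lambda$.
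\end{theorem}

The statement is local, so we work on $U$. The equations and the gauge condition together read
\begin{equation}\label{eq}
\F(\psi):=f+\LL\psi+Q(\psi,\psi)=0,
\end{equation}
where $\LL$ is the linearization at $\Psi^K$ and $Q$ is a constant symmetric bilinear map. Choose $0<\delta\leq\frac14$ so that $2\delta$ is
less than $\varepsilon$ and less than every positive exponent of $y\Psi^K$ at either face. The polyhomogeneous field $y^2f$ vanishes at
both faces, because $\Pm$ and the Nahm pole solve the flat equations. Hence
\begin{equation}\label{fsize}
yf\in\A^{-1+2\delta,-1+2\delta}.
\end{equation}
The fields $\rho E_j$, $j\leq3$, are $b$-vector fields, and $y\del_y=s\del_s+s^2(\rho\del_\rho-s\del_s)$. Comparing $\LL$ with
\eqref{nahm} and \eqref{cone}, we get
\begin{equation}\label{forms}
y\Gamma_4^T\LL=s\del_s-N+\E_s\quad(s<\tfrac12),\qquad\quad-\rho J\LL=\rho\del_\rho-\Lambda+s^{-1}\E_\rho .
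\end{equation}
Here $N$ is formed from $e(t,\rho,\theta)$ and satisfies \eqref{Npoly}. The operators $\E_s$ and $\E_\rho$ are of first order in the $b$-vector fields, with polyhomogeneous
coefficients in $\A^{0,\delta}$ and $\A^{\delta,0}$ respectively.

If $b\in\A^{-1+2\delta,-1+2\delta}$ is polyhomogeneous, then $\psi-b$ solves \eqref{eq} with $f$ replaced by $\F(b)$ and $\LL$ replaced by
$\LL+2Q(b,\cdot\,)$. We call this a \emph{shift} by $b$. It preserves \eqref{pert}, \eqref{fsize}, \eqref{forms}, the polyhomogeneity of $f$, and the bound
$|\psi|\leq Cy^{-1+2\delta}$. The proof uses only these properties.

\step{Making the error square-integrable}
Let $s^\lambda(\log s)^pc(t,\rho,\theta)$ be the most singular term of $y\Gamma_4^Tf$ at $s=0$, and suppose that $\lambda\leq\frac34$.
Since $\lambda>-1$, equation \eqref{Npoly} shows that $(\lambda-N)^{-1}$ exists and is a polynomial in $N$. Shift by
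$$
b=-\beta(s)\,s^\lambda(\log s)^p(\lambda-N)^{-1}c .
$$
This removes the term. Each new term has either exponent $\lambda$ and a lower power of $\log s$, or exponent at
least $\lambda+\delta$. After finitely many shifts, therefore, $yf\in\A^{-1+2\delta,3/4}$. We keep the same notation for the shifted problem.

Put $\mu=-1+\delta$. By \eqref{incl}, $\rho f$ now lies in $\Y^\mu$ and has an expansion modulo every $\Y^m$. Write
$$
-\rho J\F(u)=(\rho\del_\rho-\Lambda)u-R(u),\qquad R(u)=\rho Jf-s^{-1}\E_\rho u+\rho JQ(u,u).
$$
Since $\rho\X^\mu\subset\A^{\delta,0}$, we have
\begin{equation}\label{gain}
R(u+u')-R(u)\in\Y^{m+\delta}\qquad\mbox{for }u\in\X^\mu,\ u'\in\X^m,\ m\geq\mu .
\end{equation}
Suppose that $b\in\X^\mu$ and $\rho\F(b)\in\Y^m$, with $\mu\leq m<-\frac12$. By Proposition \ref{gapprop} and Lemma \ref{ode}, we can solve
$(\rho\del_\rho-\Lambda)b'=\rho J\F(b)$ near $\rho=0$ with $b'\in\X^m$. Then $\rho\F(b+b')\in\Y^{m+\delta}$, by \eqref{gain}. Starting
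from $b=0$, we reach in finitely many steps a field $b\in\X^\mu$ with $\F(b)\in\Y^{-3/2}$. This $b$ is used only in the next step.

\step{Conormality}
Let $u=\psi-b$ and $\LL'=\LL+2Q(b,\cdot\,)$, so that
\begin{equation}\label{ueq}
\LL'u+Q(u,u)=-\F(b).
\end{equation}
Both $u$ and $b$ are $\OO(y^{-1+\delta})$. Thus $s^\kappa u\in L^2_\loc$ for $\kappa=(1-\delta)/2$, and the operators
$P_k=\LL'+kQ(u,\cdot\,)$, $k=1,2$, satisfy \eqref{pert}. Shrink $U$ once, so that Proposition \ref{key} applies to both.
Since $P_1u=-\F(b)\in L^2_\loc$, we get $u\in\HH$.

We show by induction on $|I|$ that $V^Iu\in\HH$. The inductive hypothesis gives $V^Iu\in L^2_\loc$, because the
fields \eqref{fields} are smooth on $U$. Differentiating \eqref{ueq} gives
$$
P_2V^Iu=-V^I\F(b)+[\LL',V^I]u-\sum Q(V^{I'}u,V^{I''}u),
$$
where $|I'|,|I''|<|I|$. The first term on the right is in $L^2_\loc$ by the choice of $b$. The operator $\LL'$ is a first order operator with
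smooth coefficients on $U$, plus a matrix in $\A^{-1,-1}$. Its iterated commutators with the fields \eqref{fields} have the same form, so they
map $\HH$ to $L^2_\loc$. This handles the second term. The last term is in $L^2_\loc$ because $\HH\subset L^4_\loc$.
Proposition \ref{key} now gives $V^Iu\in\HH$.

We conclude that $u\in\X^{-1/2}$, and hence that $\psi\in\X^\mu\subset\A^{\mu,1/2}$.

\step{The expansion at the knot}
Suppose that $\psi$ has an expansion $\psi'$ modulo $\X^m$. This holds for $m=\mu$, with $\psi'=0$. The field $R(\psi')$ has an expansion
modulo every $\Y^{m'}$. By \eqref{gain}, $R(\psi)$ therefore has one modulo $\Y^{m+\delta}$. For the corresponding polynomial $q$,
$$
(\rho\del_\rho-\Lambda)\,q(\rho\del_\rho)\psi=q(\rho\del_\rho)R(\psi)\in\Y^{m+\delta}.
$$
Choose $m'\in(m+\delta/2,m+\delta)$ that is neither a root of $q$ nor an eigenvalue of $\Lambda$. Lemma \ref{ode} gives
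$\tilde q(\rho\del_\rho)q(\rho\del_\rho)\psi\in\X^{m'}$, where the roots of $\tilde q$ are the eigenvalues in $(\mu,m')$. By \eqref{euler},
$\psi$ has an expansion modulo $\X^{m'}$. By induction, it has an expansion modulo $\X^m\subset\A^{m,0}$ for every $m$.

\step{The expansion at the boundary}
For $s<\frac12$ the equation reads
$$
(s\del_s-N)\psi=-\E_s\psi-y\Gamma_4^T\big(f+Q(\psi,\psi)\big).
$$
Suppose that $\psi\in\A^{-1,0}$ has an expansion modulo $\A^{-1,m}$, as it does for $m=0$. Then the right side has one
modulo $\A^{-1,m+\delta}$, so $(s\del_s-N)q(s\del_s)\psi\in\A^{-1,m+\delta}$ for some $q$. Let $\tilde q(x)=(x^2-1)(x^2-4)$.
The matrix $N\in\A^{0,0}$ is independent of $s$, and $\tilde q(N)=0$. So $\tilde q(s\del_s)$ is the product of $s\del_s-N$ with a polynomial in
$s\del_s$ and $N$, and therefore $\tilde q(s\del_s)q(s\del_s)\psi\in\A^{-1,m+\delta}$. By \eqref{euler}, the expansion extends by at least
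$\delta/2$. Induction gives it to all orders.

Thus $\psi$ is polyhomogeneous. So is the original fluctuation, since the shifts were polyhomogeneous.

\step{The leading terms}
Return to the original $\psi$ and $f$, and suppose that $yf$ has the form \eqref{form}. Each term of its expansion at $s=0$ then
has this form too. By induction, so does each shift $b$ in the first step, and so does each $y\F(b)$. The shifted fluctuation lies in $\A^{\mu,1/2}$.
Hence, at $\rho=0$, every exponent of $\psi$ exceeds $-1$ and every coefficient is $\OO(s^\alpha)$.

Let $\lambda$ be the smaller of $0$ and the least exponent, and let $\rho^\lambda\sum_p(\log\rho)^p\eta_p$ be the corresponding part of the expansion.
Fix $t$. The terms of order $\rho^\lambda$ in $(\rho\del_\rho-\Lambda)\psi=R(\psi)$ give
$$
(\Lambda-\lambda)\eta_p=(p+1)\eta_{p+1}\quad\mbox{if }(\lambda,p)\neq(0,0),\qquad\quad\Lambda\eta_0=\eta_1-Jf_0\quad\mbox{if }\lambda=0 .
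$$
In the first case, $\eta_p$ lies in the domain of $\Lambda$ by Lemma \ref{sphere}. If $\lambda<0$, the last nonzero $\eta_p$ would be an eigenfunction,
contrary to Proposition \ref{gapprop}. So $\lambda=0$. A last nonzero $\eta_p$ with $p\geq2$ would lie in both the kernel and the range of
the self-adjoint operator $\Lambda$. So only $\eta_0$ and $\eta_1$ remain, and $\eta_1\in\ker\Lambda$.

Pair the second equation with any $\eta\in\ker\Lambda$. Both $\eta$ and $\eta_0$ vanish at the equator, so integration by parts produces no boundary term, and
$$
\int_S\langle\eta_1,\eta\rangle=\int_S\langle Jf_0,\eta\rangle .
$$
Thus $\eta_1=0$, and \eqref{form} holds, exactly when these integrals vanish. This covers the case $f=\OO(y^{-1+\alpha})$, in which $f_0=0$.
Conversely, if $\psi$ has the form \eqref{form}, then so does $yf=-y\LL\psi-yQ(\psi,\psi)$, and the integrals vanish because $\eta_1=0$.
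Theorem \ref{main} is proved. \hfill$\Box$

\medskip

The proof also identifies the exponents. Those of $y\psi$ are sums of positive integers, positive exponents of $y\Psi^K$ and, at the knot,
numbers $\lambda+1$ with $\lambda\geq0$ an indicial root.

For an arbitrary approximate solution, the terms of $\psi$ that violate \eqref{form} are the same for all solutions. Indeed, a shift by one
solution makes $f=0$, so the difference of any two solutions has the form \eqref{form}. These terms can therefore be absorbed into $\Psi^K$ once and for all, which
is the role of the formal series construction in \cite{MW2}.

Finally, polyhomogeneity at the remaining points of $W\setminus K$ is the theorem of \cite{MW1}. It also follows from the argument above. One applies
Proposition \ref{key} with $n=0$, uses $y$ in place of $s$ in the expansions, replaces \eqref{fields} by $\del_1,\del_2,\del_3,y\del_y$, and omits the steps
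involving $\Lambda$.

\end{document}
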